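\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Entropy production of diffusion in deterministic systems\\ without chaos or periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dorfman, Gaspard, and Gilbert identified the local production of coarse-grained entropy with its thermodynamic value by a formal calculation for chaotic, spatially periodic systems close to equilibrium. We prove this identification far from equilibrium, assuming neither chaos nor periodicity. If the correlations of the coarse-grained variables decay faster than $t^{-1/2}$, the entropy produced in each cell is, in the hydrodynamic limit, the time integral of the current times the thermodynamic force. For profiles that vary in one direction, it is the integral of $D(\nabla n)^2/n$ if and only if the displacement obeys the central limit theorem. A condition on fourth-order correlations and a two-time central limit theorem give this expression at each instant and for arbitrary profiles. The exponent $1/2$ is optimal: at that rate of decay, a partition of the multi-baker map yields a negative entropy production. We verify the hypotheses for an atom of a harmonic chain, a system of zero Kolmogorov-Sinai entropy, and the Lorentz gas with infinite horizon.
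\end{abstract}

\maketitle

\section{Introduction}

Since Gibbs \cite{Gibbs}, the growth of entropy in a Hamiltonian system has been attributed to the stirring of phase space, observed with finite resolution. Irreversible thermodynamics \cite{dGM} asserts more than growth. For a dilute tracer of density $n$ and current $J$, it fixes the entropy produced at each point as $-J\cdot\nabla\ln n$, which is $D(\nabla n)^2/n$ when Fick's law holds. Gaspard \cite{Ga97} split the variation of the coarse-grained entropy into a flow and a production, and the thermodynamic expression was recovered in this way for multi-baker maps \cite{Ga97,TaGa00,GiDoGa00}.

Dorfman, Gaspard, and Gilbert \cite{DGG} extended the calculation to periodic Lorentz gases and to a tracer in a periodic many-particle system. Their derivation is formal and is carried to second order in the deviation from equilibrium. It invokes hyperbolicity to argue that the hydrodynamic modes settle rapidly on fractal limits. They left non-periodic systems open, and anticipated a slower, algebraic mechanism in non-chaotic ones. The later treatment of steady states by Barra, Gaspard, and Gilbert \cite{BGG} retains both chaos and periodicity. Diffusion, however, is also observed in models without chaos \cite{DeCo,Cecconi}.

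Our purpose is to determine what the thermodynamic expression requires of the dynamics. We keep the definition of entropy production used in Ref.~\cite{DGG}, allow density variations of any amplitude, and obtain four results.
\begin{enumerate}
\item The entropy produced in a cell over a macroscopic time is the integral of $-J\cdot\nabla\ln n$, provided that time averages of the coarse-grained variables fluctuate by $o(t^{-1/4})$. Correlations of order $o(t^{-1/2})$ suffice, and only two-point functions enter the hypotheses (Theorem~\ref{th1}).
\item Under the same condition, the formula $D(\nabla n)^2/n$ for planar profiles is equivalent to the central limit theorem (Theorem~\ref{th2}).
\item With summable cumulants of orders two and four and a two-time central limit theorem, the formula holds at each instant for arbitrary profiles (Theorem~\ref{th3}).
\item The condition $o(t^{-1/4})$ cannot be relaxed to $O(t^{-1/4})$, even for the multi-baker map (Theorem~\ref{th4}).
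\end{enumerate}
We know of no earlier derivation of this kind that dispenses with hyperbolicity.

The method replaces the hydrodynamic modes by an exact entropy balance and an estimate of local equilibrium. The estimate uses the fact that a normalized displacement is almost invariant under the dynamics. This is the idea behind Eagleson's theorem \cite{Eag,Zwe}, of which quantitative versions are known under decorrelation assumptions \cite{Haf}. We combine it with a dyadic decomposition of a kind familiar from martingale approximation \cite{PeUt} and from Young's integral \cite{Young}. Its second-order form resembles the rough-path approach to homogenization \cite{KeMe}.

The paper is organized as follows. Section~\ref{Sys} describes the systems and the hypotheses. Local equilibrium is established in Sec.~\ref{Dist} and refined to first order in the gradient in Sec.~\ref{Hydro}. The entropy production is calculated in Sec.~\ref{Entr}. Section~\ref{Ex} treats the examples and the counterexample, and Sec.~\ref{Concl} discusses the results and their limits.

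\section{Spatially homogeneous systems}
\label{Sys}

\subsection{The phase space}

A tracer moves among cells labeled by $l\in\mathbb{Z}^d$. The phase space is $\mathbb{Z}^d\times\cM$, where $\cM$ carries an equilibrium probability measure $\nu$. The time step over which entropy production is defined is taken as the unit of time. One step of the dynamics is
\begin{equation}
\Phi(l,X)=\bigl(l+a(X),\phi X\bigr),
\end{equation}
where $\phi$ is invertible and preserves $\nu$. The jump $a\in\mathbb{Z}^d$ has zero mean and finite moments of all orders. No smooth structure is assumed. Two classes of systems have this form.

\subsubsection{Periodic systems}

Here $\cM$ is the energy shell over one cell, and $\phi$ is the time-one map of the flow with periodic boundary conditions. This class contains the systems of Ref.~\cite{DGG}, as well as Lorentz gases with infinite horizon and periodic wind-tree models.

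\subsubsection{Non-periodic systems}

Consider a tracer in a random array of scatterers, or in an infinite system of interacting particles, whose equilibrium ensemble is translation invariant. Divide space into unit cubes. Then $\cM$ is the set of states of the whole system with the tracer in the cube at the origin. The map $\phi$ evolves a state for one unit of time and translates it back by $-a$. Individual configurations need not be periodic, and averages include the average over the medium.

\subsection{Displacements and coarse variables}

We write $\la\cdot\ra$ for the average over $\nu$, $\|\cdot\|$ for the norm of $L^2(\nu)$, and $Uf=f\circ\phi$. The forward and backward displacements are
\begin{equation}
r_t=\sum_{i=0}^{t-1}U^ia,\qquad d_t=-\sum_{i=1}^{t}U^{-i}a=-U^{-t}r_t .
\end{equation}
They satisfy
\begin{equation}
d_t-U^{-m}d_t=d_m-U^{-t}d_m,\qquad U^md_{t+m}=d_t-r_m .
\label{cocycle}
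\end{equation}

The coarse graining is a finite or countable partition $\{A_j\}$ of $\cM$ into sets of positive measure, repeated in every cell. As in Ref.~\cite{DGG}, the image of each set lies in a single cell, that is, $a$ is constant on each $A_j$.

\begin{definition}
A coarse variable is a function $f\in L^2(\nu)$ of zero mean which is constant on each $A_j$. With $\bar f_m=m^{-1}\sum_{i=0}^{m-1}U^if$, we set
\begin{equation}
\theta(m)=\sup\bigl\{\|\bar f_m\| : f\text{ a coarse variable},\ \|f\|\le1\bigr\}.
\end{equation}
If $\phi$ is the time-one map of a measure-preserving flow in which the tracer has bounded speed, $\theta$ may instead be defined with the continuous averages $m^{-1}\int_0^mU^tf\,dt$.
\end{definition}

Our two basic hypotheses are the following.
\begin{itemize}
\item[(A)] $\|r_m\|^2\le Cm\,\ell(m)$, where $\ell\ge1$ is nondecreasing. Normal diffusion corresponds to $\ell=1$.
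\item[(B)] Either $a$ is bounded and $\theta(m)=o(m^{-1/4})$, or $\theta(m)=O(m^{-1/4-\eta})$ for some $\eta>0$.
\end{itemize}
Since $\|\bar f_m\|^2\le(2/m)\sum_{t=0}^{m-1}|\la fU^tf\ra|$, a finite partition satisfies (B) whenever its correlation functions are $o(t^{-1/2})$.

The hydrodynamic limit is $N\to\infty$, where $N$ is the macroscopic time scale and
\begin{equation}
\eps=[N\ell(N)]^{-1/2}\le N^{-1/2}
\end{equation}
is the inverse of the macroscopic length scale. Hypothesis (A) gives
\begin{equation}
\eps\|r_m\|\le C\sqrt{m/N},\qquad 1\le m\le N .
\label{scale}
\end{equation}
Throughout, $C$ denotes constants independent of $N$, of the times involved, and of the position.

\section{The non-equilibrium distribution}
\label{Dist}

\subsection{The non-equilibrium measure}

Let $n_0$ be a function on $\mathbb{R}^d$, bounded below by a positive constant, which is bounded and continuous together with its first two derivatives. We call it a profile. The initial density with respect to $\nu$ in cell $l$ is $n_0(\eps l)$. By conservation of measure, the density at time $t$ is
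\begin{equation}
\rho_t(x,X)=n_0\bigl(x+\eps d_t(X)\bigr),\qquad x=\eps l .
\end{equation}
We let $x$ range over $\mathbb{R}^d$, which amounts to allowing translations of the profile. Gradients are taken in $x$, and all estimates and limits are uniform in $x$.

\begin{definition}
The coarse-grained density $u_t(x,X)$ is the average of $\rho_t(x,\cdot)$ over the set $A_j$ containing $X$. The tracer density and the deviation from local equilibrium are
\begin{equation}
n_t(x)=\la\rho_t(x)\ra,\qquad w_t=u_t-n_t .
\end{equation}
\end{definition}
The functions $u_t$ and $n_t$ obey the same bounds as $n_0$. Moreover, $\|w_t\|$ is the supremum of $\la f\rho_t\ra$ over coarse variables of unit norm, and likewise for the components of $\nabla w_t$.

\subsection{Local equilibrium}

Time averages satisfy $\bar f_{2m}=(\bar f_m+U^m\bar f_m)/2$. Hence, for any $f,G\in L^2(\nu)$,
\[
\la\bar f_mG\ra-\la\bar f_{2m}G\ra=\tfrac12\la\bar f_m(G-U^{-m}G)\ra .
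\]
Let $L$ be a power of two, and let $\sum'$ denote a sum over $m=1,2,4,\dots$. Adding these relations gives
\begin{equation}
\la fG\ra=\la\bar f_LG\ra+\frac12{\sum_{m<L}}'\la\bar f_m(G-U^{-m}G)\ra .
\label{dyadic}
\end{equation}

Now take $G=g(x+\eps d_t)$, with $g$ bounded and Lipschitz. By Eqs.~(\ref{cocycle}) and (\ref{scale}), $\|G-U^{-m}G\|\le C\sqrt{m/N}$, whatever the value of $t$. Choose $N/2<L\le N$ and apply the Cauchy-Schwarz inequality to each term. This proves
\begin{lemma}
\label{slow}
Under (A), for every $f\in L^2(\nu)$ and every $t\ge0$,
\begin{equation}
\bigl|\la f\,g(x+\eps d_t)\ra\bigr|\le C\,{\sum_{m\le N}}'\|\bar f_m\|\sqrt{m/N},
\end{equation}
where $C$ depends on $g$ only through its supremum and Lipschitz constant.
\end{lemma}
For continuous averages, the left side of Eq.~(\ref{dyadic}) is $\la\bar f_1G\ra$. It differs from $\la fG\ra$ by at most $C\eps\|f\|$, because the speed is bounded. With either kind of average, the choices $g=n_0$ and $g=\nabla n_0$ give
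\begin{lemma}
\label{loceq}
Under (A), for all $t\ge0$,
\begin{equation}
\|w_t\|+\|\nabla w_t\|\le C\omega,\qquad
\omega\equiv N^{-1/2}\Bigl[1+{\sum_{m\le N}}'\theta(m)\sqrt m\Bigr].
\end{equation}
\end{lemma}
Notice that $\eps\le\omega$. Under (B), $\omega=o(N^{-1/4})$. In the second case of (B), where we may take $\eta<1/4$, $\omega=O(N^{-1/4-\eta})$.

\section{The hydrodynamic measures}
\label{Hydro}

In Ref.~\cite{DGG}, the term of first order in the gradient is a measure $\vec T(A)$, whose existence is inferred from hyperbolicity. We derive what is needed of this term from a statistical hypothesis. This section is used only for Theorem~\ref{th3}.
\begin{itemize}
\item[(C)] The partition is finite. For all coarse variables $f_0,\dots,f_3$, the correlation $\la f_0U^tf_1\ra$ is absolutely summable over $t\in\mathbb{Z}$, and the joint cumulant of $f_0,U^{t_1}f_1,U^{t_2}f_2,U^{t_3}f_3$ is absolutely summable over $\mathbb{Z}^3$. With $\eps=N^{-1/2}$ and any $s,s'>0$, the pair $(\eps d_{\lfloor Ns\rfloor},\eps r_{\lfloor Ns'\rfloor})$ converges in law to a pair of independent Gaussian vectors.
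\end{itemize}
The sums in (C) are of the type that define the Green-Kubo and super-Burnett coefficients. They give $\la\bar f_m^{\,4}\ra\le Cm^{-2}$ for each coarse variable, including the components of $a$. Thus (A) holds with $\ell=1$, (B) holds, and $\omega=O(\eps\ln N)$. The Gaussian limits are centered, with covariances $2\mathsf{D}s$ and $2\mathsf{D}s'$, where $\mathsf{D}$ is the symmetric part of
\begin{equation}
\mathsf{L}=\tfrac12\la a\otimes a\ra+\sum_{i\ge1}\la a\otimes U^{-i}a\ra .
\end{equation}
For $t=\lfloor Ns\rfloor$, it follows that $n_t$ and $\nabla n_t$ converge to $n(x,s)$ and its gradient, where $\partial_sn=\nabla\cdot\mathsf{D}\nabla n$ and $n(x,0)=n_0(x)$.

\subsection{Products of time averages}

Let $f$ and $f'$ be coarse variables, let $I$ and $I'$ be any two intervals of $m\le N$ integers, and put
\begin{equation}
Z=\frac1m\sum_{i\in I}\sum_{i'\in I'}U^if\;U^{i'}f' .
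\label{Z}
\end{equation}
The fourth-moment bound gives $\|Z\|\le C$. We also have
\[
\sum_{p\in\mathbb{Z}}|\Cov(Z,U^pZ)|\le Cm .
\]
Indeed, the covariance of the terms $(i,i')$ and $(k+p,k'+p)$ consists of two products of pair correlations and one fourth cumulant. For each product, fix $i,i',k$ and sum over $k'$ and then over $p$. The total is at most $Cm^3/m^2$. For the cumulant, fix $i,k$ and sum over $i',k',p$. The total is at most $Cm^2/m^2$.

The average of $Z-\la Z\ra$ over $q$ steps therefore has norm at most $C\min(1,\sqrt{m/q})$. Lemma~\ref{slow} now yields, for all $t$,
\begin{equation}
|\Cov(Z,\nabla\rho_t)|\le C\sqrt{m/N}\,\ln(eN/m)\le C(m/N)^{1/4}.
\label{covZ}
\end{equation}

\subsection{The gradient expansion}

Fix $s>0$ and $0<\delta\le1$. Let $t=\lfloor Ns\rfloor$, and let $L$ be the power of two with $\delta N/2<L\le\delta N$. With $b_m=d_t-U^{-m}d_t$, Taylor's formula reads
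\[
\rho_t-U^{-m}\rho_t=\eps\,b_m\cdot\nabla\rho_t+O(\eps^2|b_m|^2).
\]
We insert this into Eq.~(\ref{dyadic}), with $f$ a coarse variable and $G=\rho_t$. The remainders contribute at most $C\eps^2\sum'_{m<L}\sqrt m\le C\eps\sqrt\delta$.

By Eq.~(\ref{cocycle}), each component of $\bar f_mb_m$ is a difference of two variables of the form (\ref{Z}). Equation~(\ref{covZ}) lets us replace $\bar f_mb_m$ by its mean, with a total error $O(\eps\delta^{1/4})$. The means are summed by applying Eq.~(\ref{dyadic}) to $G=d_t$:
\[
\frac12{\sum_{m<L}}'\la\bar f_mb_m\ra=\la fd_t\ra-\la\bar f_Ld_t\ra
\;\longrightarrow\;\vec T(f)\equiv-\sum_{i\ge1}\la fU^{-i}a\ra .
\]
Here $\la\bar f_Ld_t\ra\to0$ because it is bounded by an average of tails of a convergent series. For $f=1_A-\nu(A)$, the limit is the measure $\vec T(A)$ of Ref.~\cite{DGG}. We arrive at
\begin{equation}
\la f\rho_t\ra=\la\bar f_L\rho_t\ra+\eps\,\vec T(f)\cdot\nabla n_t+O(\eps\delta^{1/4})+o(\eps),
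\label{grad}
\end{equation}
where the constant in the $O$ term does not depend on $\delta$.

We draw three consequences. First, for $\delta=1$ we have $\|\bar f_L\|=O(\eps)$, so that $\|w_t\|=O(\eps)$.

Second, for $f=a$ the first term on the right is $(\eps L)^{-1}\la\eps r_L\,\rho_t\ra$, with $(\eps L)^{-1}\le2\eps/\delta$. Along any subsequence on which $L/N$ converges, $\la\eps r_L\,\rho_t\ra\to0$ by the asymptotic independence in (C) and the moment bounds. This term is thus $o(\eps)$ at fixed $\delta$, and we may then let $\delta\to0$.

Third,
\[
\la f(\rho_{t+1}-\rho_t)\ra=-\eps\la f\,U^{-t-1}a\cdot\nabla\rho_t\ra+O(\eps^2).
\]
The product $f\,U^{-t-1}a$ has the form (\ref{Z}) with $m=1$, and its mean tends to zero. By Eq.~(\ref{covZ}), the right side is $o(\eps)$. We have proved
\begin{lemma}
\label{fick}
Under (C), for $t=\lfloor Ns\rfloor$ with $s>0$,
\begin{equation}
\|w_t\|=O(\eps),\qquad\|w_{t+1}-w_t\|=o(\eps),\qquad
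\la a\rho_t\ra=-\eps\sum_{i\ge1}\la a\otimes U^{-i}a\ra\nabla n_t+o(\eps).
\end{equation}
\end{lemma}

\section{Entropy production}
\label{Entr}

\subsection{Definitions}

Let $h(u)=u\ln u$ and $k_{\rm B}=1$. Up to a constant, the coarse-grained entropy of the cell at $x$ is $-\la h(u_t(x))\ra$. The entropy production of Ref.~\cite{DGG} is the entropy of the cell with respect to $\{A_j\}$, minus its entropy with respect to the images of these sets under $\Phi$. The image of $A_j$ that lies in cell $l$ comes from cell $l-a$ and carries its measure with it. That definition therefore takes the following form.
\begin{definition}
The entropy produced in the cell at $x$ between times $t$ and $t+1$ is
\begin{equation}
\sigma_t(x)=\la h(u_t(x-\eps a))\ra-\la h(u_{t+1}(x))\ra ,
\label{sigma}
\end{equation}
where $u_t(x-\eps a)$ stands for $u_t(x-\eps a(X),X)$. The tracer current is
\begin{equation}
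J_t(x)=\int_0^1\la a\,u_t(x-\lambda\eps a)\ra\,d\lambda .
\label{J}
\end{equation}
\end{definition}
Because $a$ is constant on each $A_j$, we may replace $u_t$ by $\rho_t$ in Eq.~(\ref{J}). The current is thus independent of the partition. By Eq.~(\ref{cocycle}), it obeys the exact conservation law
\begin{equation}
n_{t+1}-n_t=-\eps\nabla\cdot J_t .
\label{cons}
\end{equation}

\subsection{Calculation of the entropy production}

Introduce
\[
H(u|n)=h(u)-h(n)-h'(n)(u-n)=u\ln(u/n)-u+n
\]
and the two quantities
\begin{equation}
K_t=\la H(u_t|n_t)\ra=\la h(u_t)\ra-h(n_t),\qquad
Q_t(x)=\int_0^1\bigl\la a\,H\bigl(u_t(x-\lambda\eps a)\,|\,n_t(x)\bigr)\bigr\ra\,d\lambda .
\end{equation}
Using $\la a\ra=0$ and then Eq.~(\ref{cons}), we find
\begin{align*}
\la h(u_t(x-\eps a))\ra-\la h(u_t(x))\ra
&=-\eps\nabla\cdot\int_0^1\la a\,h(u_t(x-\lambda\eps a))\ra\,d\lambda\\
&=-\eps\nabla\cdot\bigl[h'(n_t)J_t+Q_t\bigr]\\
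&=-\eps J_t\cdot\nabla\ln n_t+h'(n_t)(n_{t+1}-n_t)-\eps\nabla\cdot Q_t .
\end{align*}
Adding $\la h(u_t)\ra-\la h(u_{t+1})\ra=h(n_t)-h(n_{t+1})+K_t-K_{t+1}$ gives
\begin{lemma}
The entropy production satisfies the exact balance
\begin{equation}
\sigma_t=-\eps J_t\cdot\nabla\ln n_t-\eps\nabla\cdot Q_t-H(n_{t+1}|n_t)+K_t-K_{t+1}.
\label{balance}
\end{equation}
\end{lemma}

The first term is the thermodynamic one, and the others are quadratic in the deviation from local equilibrium. By Lemma~\ref{loceq}, $0\le K_t\le C\omega^2$. Also $\nabla\cdot J_t=\la a\cdot\nabla w_t\ra+O(\eps)=O(\omega)$, so that $H(n_{t+1}|n_t)\le C\eps^2\omega^2$. To bound $\nabla\cdot Q_t$, we use
\[
\nabla H(u|n)=\ln(u/n)\,\nabla(u-n)+\bigl[\ln(u/n)-u/n+1\bigr]\nabla n ,
\]
whose modulus is at most $C(|u-n|^2+|\nabla(u-n)|^2)$. For $u=u_t(x-\lambda\eps a)$ and $n=n_t(x)$, we have $u-n=w_t(x)+O(\eps|a|)$, and similarly for the gradient. Since $w_t$ and $\nabla w_t$ are uniformly bounded, it follows that for every $R\ge1$
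\begin{equation}
|\nabla\cdot Q_t|\le C\,\Omega_R,\qquad\Omega_R\equiv R\omega^2+\la|a|\,1_{|a|>R}\ra .
\label{Q}
\end{equation}

We now sum Eq.~(\ref{balance}) over $M$ steps, so that the terms $K_t$ telescope. For $M=\lfloor Ns\rfloor$ we have $\eps M\le s\sqrt N$. In the first case of (B), a fixed $R\ge\sup|a|$ gives $\Omega_R=o(N^{-1/2})$. In the second case, $R=N^\eta$ gives the same, because $a$ has moments of all orders. This establishes our central result.
\begin{theorem}
\label{th1}
Under (A), for every profile, every $M\ge1$, and every $R\ge1$,
\begin{equation}
\Bigl|\sum_{t<M}\bigl(\sigma_t+\eps J_t\cdot\nabla\ln n_t\bigr)\Bigr|\le C(1+\eps M)\,\Omega_R .
\end{equation}
If (B) also holds, then for every $s>0$, uniformly in $x$,
\begin{equation}
\sum_{t<\lfloor Ns\rfloor}\sigma_t(x)=-\eps\sum_{t<\lfloor Ns\rfloor}J_t(x)\cdot\nabla\ln n_t(x)+o(1).
\end{equation}
\end{theorem}

\subsection{Planar profiles and the central limit theorem}

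Assume (A) and (B), and let the profile depend only on the coordinate along a unit vector $e$. This is no restriction when $d=1$. In this subsection $x$, $a$, $r_t$, $d_t$, and $J_t$ denote components along $e$.

Let $g_0$ be a primitive of $n_0$, and put $g_t(x)=\la g_0(x+\eps d_t)\ra$ and $\gamma_t=\partial_x\ln n_t$. Equations~(\ref{cocycle}) and (\ref{J}) give $g_{t+1}-g_t=-\eps J_t$. Theorem~\ref{th1} becomes
\begin{equation}
\sum_{t<M}\sigma_t=\sum_{t<M}(g_{t+1}-g_t)\gamma_t+o(1),\qquad M=\lfloor Ns\rfloor .
\label{stieltjes}
\end{equation}

To pass to the limit we need regularity in time. For $p\le N$, Eqs.~(\ref{cocycle}) and (\ref{scale}) give
\[
|\gamma_{t+p}-\gamma_t|\le C\sqrt{p/N},\qquad
g_{t+p}-g_t=-\eps\la r_p\rho_t\ra+O(p/N).
\]
The average of $r_p$ over $m$ steps equals $m^{-1}\sum_{i<p}U^ir_m$, so its norm is at most $\min(\|r_p\|,\,p\|r_m\|/m)$. Lemma~\ref{slow} then gives
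\[
|g_{t+p}-g_t|\le\frac CN{\sum_{m\le N}}'\min(\sqrt{pm},p)+\frac{Cp}N
\le C\frac pN\ln\frac{eN}p\le C\Bigl(\frac pN\Bigr)^{3/4}.
\]

We follow Young's argument \cite{Young}. Let $E(p)$ be the supremum over $t$ and $x$ of
\[
\Bigl|\sum_{i<p}(g_{t+i+1}-g_{t+i})(\gamma_{t+i}-\gamma_t)\Bigr| .
\]
Then $E(1)=0$ and $E(p+p')\le E(p)+E(p')+C(p/N)^{1/2}(p'/N)^{3/4}$. Repeated bisection yields $E(p)\le C(p/N)^{5/4}$. Hence the sum on the right of Eq.~(\ref{stieltjes}) differs by $O(s\delta^{1/4})$ from the Riemann sum over blocks of about $\delta N$ steps.

Suppose that, for each $s$, $\eps r_{\lfloor Ns\rfloor}$ converges in law to a centered Gaussian of variance $2Ds$. The second moments are bounded, so the convergence is uniform over test functions with a given Lipschitz constant. Therefore $g_{\lfloor Ns\rfloor}$ and $\gamma_{\lfloor Ns\rfloor}$ converge uniformly to $g(x,s)$ and $\partial_x\ln n(x,s)$, where $\partial_sn=D\partial_x^2n$ and $\partial_sg=D\partial_xn$. Letting $N\to\infty$ and then $\delta\to0$, we obtain
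\begin{equation}
\lim_{N\to\infty}\sum_{t<\lfloor Ns\rfloor}\sigma_t(x)=\int_0^sD\,\frac{[\partial_xn(x,s')]^2}{n(x,s')}\,ds' .
\label{thermo}
\end{equation}

Conversely, suppose that Eq.~(\ref{thermo}) holds uniformly in $x$ for each profile $n_0=1+\frac12\cos kx$, with $n$ the solution of the diffusion equation. Denote by an overbar the average over one period in $x$. By Eq.~(\ref{sigma}), the average of the sum is $\overline{h(n_0)}-\overline{h(n_M)}-\overline{K_M}$, and $K_M\to0$. The average of the right side of Eq.~(\ref{thermo}) is $\overline{h(n_0)}-\overline{h(n(\cdot,s))}$.

Now $n_M-1$ is a sinusoid of amplitude $\frac12|\la e^{ik\eps r_M}\ra|$, and $\overline{h(1+b\cos kx)}$ increases strictly with $b$. Thus $|\la e^{ik\eps r_M}\ra|\to e^{-Dk^2s}$ for all $k$. The laws of $\eps r_M$ are tight, and the difference of two independent copies of any limit is Gaussian. By Cram\'er's decomposition theorem \cite{Feller}, every limit is Gaussian with variance $2Ds$. It is centered because the second moments are bounded. We have proved
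\begin{theorem}
\label{th2}
Assume (A) and (B), and fix a direction $e$ and a constant $D\ge0$. The following statements are equivalent.
\begin{itemize}
\item[(i)] For every $s>0$, $\eps\,e\cdot r_{\lfloor Ns\rfloor}$ converges in law to a centered Gaussian of variance $2Ds$.
\item[(ii)] For every profile that varies only along $e$ and every $s>0$, Eq.~(\ref{thermo}) holds uniformly in $x$, where $\partial_sn=D\partial_x^2n$ and $n(x,0)=n_0(x)$.
\end{itemize}
\end{theorem}

\subsection{The instantaneous rate}

Finally, assume (C) and take $t=\lfloor Ns\rfloor$. Expanding Eq.~(\ref{J}) and using Lemmas~\ref{loceq} and \ref{fick}, we find
\[
J_t=\la a\rho_t\ra-\tfrac\eps2\la a\otimes a\ra\nabla n_t+O(\eps\omega)=-\eps\,\mathsf{L}\nabla n+o(\eps).
\]
In Eq.~(\ref{balance}), the second and third terms are $O(\eps\omega^2)=o(\eps^2)$. Since the partition is finite, Lemma~\ref{fick} gives $K_t=\|w_t\|^2/(2n_t)+O(\eps^3)$, and hence $K_{t+1}-K_t=o(\eps^2)$. Only the symmetric part of $\mathsf{L}$ contributes to the first term, and we obtain
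\begin{theorem}
\label{th3}
Under (C), for every profile and every $s>0$, uniformly in $x$,
\begin{equation}
\lim_{N\to\infty}\eps^{-1}J_{\lfloor Ns\rfloor}=-\mathsf{L}\nabla n,\qquad
\lim_{N\to\infty}N\sigma_{\lfloor Ns\rfloor}=\frac{\nabla n\cdot\mathsf{D}\nabla n}{n}.
\end{equation}
\end{theorem}
For isotropic $\mathsf{D}$ and $n$ close to its equilibrium value, this reduces to the central formula of Ref.~\cite{DGG}.

\section{Examples}
\label{Ex}

\subsection{Systems without chaos}

Let a tracer on a line have increments $\xi_t=U^t\xi_0$ that form a centered stationary Gaussian sequence, with correlation coefficient $c(t)$. Put $S_t=\xi_0+\dots+\xi_{t-1}$ and suppose that $\la S_t^2\ra\sim2Dt$ with $D>0$. The position $q\in[0,1)$ within the cell is uniform and independent of the increments, and $a=\lfloor q+\xi_0\rfloor$. Since $|r_t-S_t|\le1$, hypothesis (A) holds with $\ell=1$, and so does the central limit theorem.

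Take any partition defined in terms of $q$ and $\xi_0$ on whose sets $a$ is constant. A coarse variable expands as $f=\sum_ke^{2\pi ikq}f_k(\xi_0)$, and different values of $k$ remain orthogonal under the dynamics.

For $k=0$, expand $f_0$ in Hermite polynomials. The polynomial of degree $p$ has correlation $c(t)^p$. Degree one contributes $O(1/m)\|f_0\|^2$ to $\|\bar f_m\|^2$. The higher degrees contribute at most $(2/m)\sum_{t<m}c(t)^2\|f_0\|^2$.

For $k\ne0$, condition on $\xi_0$ and $\xi_t$. The correlation at time $t$ is then at most $\|f_k\|^2e^{-2\pi^2V_t}$, where $V_t$ is the conditional variance of $S_t$. Equation~(\ref{dyadic}), with $f=\xi_i$, $G=S_t$, and $t/2<L\le t$, shows that $|\la\xi_iS_t\ra|\le C\ln(et)$ for all $i$. Hence $V_t\ge Dt$ for all large $t$ with $|c(t)|\le1/2$. When $|c(t)|>1/2$, we bound the exponential by $4c(t)^2$. Altogether,
\begin{equation}
\theta(m)^2\le\frac Cm\sum_{t=0}^{m-1}c(t)^2 .
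\label{gauss}
\end{equation}

\subsubsection{An atom of a harmonic chain}

In the infinite chain with unit masses, spring constants, and temperature, the velocity of an atom is Gaussian, with the Bessel autocorrelation $\mathrm{J}_0(2t)$ \cite{MaMo}. Thus $D=1/2$ and $c(t)=O(t^{-1/2})$. Equation~(\ref{gauss}) gives $\theta(m)^2=O(m^{-1}\ln m)$, so (B) holds. The thermodynamic formula (\ref{thermo}) is therefore valid for this infinite, integrable Hamiltonian system, although its velocity correlation is not absolutely integrable.

\subsubsection{A system of zero Kolmogorov-Sinai entropy}

On each interval $[1/(p+1),1/p]$, $p\ge1$, place a copy of the middle-thirds Cantor measure whose mass is the length of the interval. Extend this measure symmetrically to $[-1,1]$, and take the result $\varsigma$ as the spectral measure of $\xi_t$.

Since $\varsigma([0,\delta])\sim\delta$ as $\delta\to0$, the Fej\'er representation of the variance gives $\la S_t^2\ra\sim2\pi t$. Every interval $I$ has $\varsigma(I)\le C|I|^\alpha$, with $\alpha=\ln2/\ln3>1/2$. Consequently \cite{Str},
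\[
\frac1m\sum_{t<m}c(t)^2\le C\iint\min\Bigl(1,\frac1{m^2(y-y')^2}\Bigr)\varsigma(dy)\,\varsigma(dy')\le Cm^{-\alpha}.
\]
Hence (B) and Eq.~(\ref{thermo}) hold, with $D=\pi$. A Gaussian system with singular spectral measure has zero entropy \cite{Rue}, and adjoining the coordinate $q$, which is rotated at each step, adds none \cite{AbRo}. Thermodynamic entropy is thus produced at the predicted positive rate in a system of zero Kolmogorov-Sinai entropy.

\subsubsection{A gas of hard points}

A non-chaotic instance of (C) is a tagged point in a Poisson gas of equal hard points on a line, with independent velocities $\pm1$ and the partition generated by $a$. The tagged velocity reverses at the times of a Poisson process. Together with the position modulo one, it forms a Markov process satisfying Doeblin's condition. The bounded sequence $U^ta$ is then uniformly mixing at an exponential rate, which gives summable cumulants and the invariance principle. Theorem~\ref{th3} applies.

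\subsection{The Lorentz gas with infinite horizon}

Consider a planar periodic Lorentz gas at unit speed, with disjoint $C^3$ scatterers of positive curvature and at least two non-parallel infinite corridors. Its diffusion coefficient is infinite, a case excluded in Ref.~\cite{DGG}. We use two published results.
\begin{itemize}
\item The displacement divided by $\sqrt{t\ln t}$ converges in law to a centered Gaussian \cite{SzVa,DoCh}. We denote its covariance by $2\mathsf{D}$.
\item For each $\eta\in(0,1]$ there is an integer $p$ such that correlations of the flow are $O(1/t)$ for observables that are $\eta$-H\"older together with their first $p$ derivatives along the flow (Theorem 9.1 of Ref.~\cite{BBM}). By the uniform boundedness principle, the constant is at most a fixed multiple of the product of the corresponding norms.
\end{itemize}

To verify (A), choose a smooth map $\Psi$ of the plane that commutes with lattice translations and is constant near each scatterer. The derivative of $\Psi$ along the motion is a smooth observable of zero mean which vanishes near the scatterers. Its time integral is $r_t+O(1)$. Hence (A) holds with $\ell(m)=\ln(em)$.

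For (B), take a finite partition such that the $\delta$-neighborhood of the boundaries of its sets has measure $O(\delta^\beta)$ for some $\beta>0$. The partition generated by $a$ is one, since the position at time one is a H\"older function of the initial condition. Given a set $A$ of the partition and an integer $m$, choose $0\le f\le1$ vanishing on the scatterers, with $\|f-1_A\|^2\le C/m$ and Lipschitz constant at most $m^b$ for a fixed $b$.

For times $|t|$ shorter than the minimal free path, $U^tf$ is $\frac12$-H\"older with constant $Cm^b$. This is the usual square-root estimate for one collision. Two trajectories starting at distance $\delta$ remain $O(\sqrt\delta)$ apart, except while one has been reflected and the other is about to be. During that interval both are within $O(\sqrt\delta)$ of the scatterer, where $f$ vanishes.

Let $f'=\int\chi(t)U^tf\,dt$, where $\chi$ is a fixed smooth probability density supported on such times. By interpolation, $f'$ and its first $p$ derivatives along the flow have $\eta$-H\"older norms $O(m^{2b\eta})$ for $\eta\le1/2$. The continuous averages of $f$ and $f'$ over a time $m$ differ by $O(1/m)$. The decay of correlations therefore gives
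\[
\theta(m)^2\le Cm^{4b\eta-1}\ln(em),
\]
and (B) follows on taking $\eta$ small.

By Theorem~\ref{th2}, Eq.~(\ref{thermo}) holds for every planar profile, with $\eps^{-2}=N\ln(eN)$ and $D=e\cdot\mathsf{D}e$. The coefficient is that of the Gaussian limit. The mean square displacement, on which the sum rule of Ref.~\cite{DGG} rests, is expected to give twice this value \cite{Dett}.

\subsection{A multi-baker counterexample}

Represent the baker map as the shift on independent symmetric signs $(\xi_i)_{i\in\mathbb{Z}}$, and let $a=\xi_0$. The tracer performs a simple random walk, so that $\eps=N^{-1/2}$ and $D=1/2$. Define
\[
Y=\sum_{i\ge1}c_i\xi_{-i},\quad c_i=i^{-3/4},\qquad V=\sum_{i\ge1}2^{-i}\xi_i ,
\]
and the partition into three sets
\[
A_0=\{\xi_0=-1\},\qquad A_\pm=\{\xi_0=1,\ \pm(\sin Y-V)>0\}.
\]
The variable $V$ is uniform on $[-1,1]$. Given the past $(\xi_i)_{i<0}$, the sets $A_\pm$ therefore have probabilities $(1\pm\sin Y)/4$.

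The coarse variables are spanned by $\xi_0$ and $f=1_{A_+}-1_{A_-}$. Let $f_i$ be the change in the conditional expectation of $f$ when $\xi_i$ is added to all the earlier signs. For $i<0$ we have $\|f_i\|\le c_{|i|}$, because the expectation of $f$ given the past is $\frac12\sin Y$. For $i\ge0$ we have $\|f_i\|\le C2^{-i/2}$, because the signs up to $\xi_i$ determine $f$ except with probability $O(2^{-i})$. These martingale differences are orthogonal, so
\[
|\la fU^tf\ra|\le\sum_i\|f_i\|\,\|f_{i-t}\|=O(t^{-1/2}).
\]
Thus $\theta(m)=O(m^{-1/4})$.

Take $n_0=1+\frac12\cos x$. Then $w_t=0$ on $A_0$ and $w_t=\pm b_t$ on $A_\pm$, where $b_t=\la\rho_t\sin Y\ra$. With $P=\prod_i\cos c_i>0$, independence gives
\[
\la e^{\pm iY}e^{i\eps d_t}\ra=P(\cos\eps)^t\prod_{p=1}^t(1\pm\tan c_p\tan\eps).
\]
Since $\sum_{p\le t}\tan c_p=4t^{1/4}+O(1)$, we obtain for $t\le Ns$
\[
b_t=-4P\eps\,t^{1/4}\,\partial_xn_t+O(\eps),\qquad
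Q_t=\frac{b_t^2}{4n_t}+O(\eps^{3/2}).
\]
Both expansions may be differentiated in $x$.

Moreover, $a$ is independent of the past, so $J_t=-\frac\eps2\partial_xn_t+O(\eps^2)$. Also $K_t=O(\eps)$ and $H(n_{t+1}|n_t)=O(\eps^4)$. Summing the balance (\ref{balance}), we find
\begin{equation}
\lim_{N\to\infty}\sum_{t<\lfloor Ns\rfloor}\sigma_t(x)
=\int_0^s\Bigl(\frac12-4P^2\sqrt{s'}\,\partial_x\Bigr)\frac{(\partial_xn)^2}{n}\,ds' ,
\label{anomaly}
\end{equation}
with $n=1+\frac12e^{-s'/2}\cos x$. For small $x>0$, the first term is of order $x^2$, while the second is negative and of order $x$. This proves
\begin{theorem}
\label{th4}
The multi-baker map has a partition into three sets, with correlations $O(t^{-1/2})$ and $\theta(m)=O(m^{-1/4})$, for which the conclusion of Theorem~\ref{th1} and Eq.~(\ref{thermo}) both fail. For the profile $1+\frac12\cos x$ and any $s>0$, the limiting entropy production is negative on an interval of positions.
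\end{theorem}

\section{Conclusions}
\label{Concl}

We have derived the local entropy production of diffusion from conservation of measure and statistical properties of the coarse variables. Chaos is not necessary, as the harmonic chain and the zero-entropy system show. Nor is it sufficient for every partition, as the multi-baker example shows. What matters is the comparison of two scales. Under normal diffusion, the entropy flux that thermodynamics neglects is of order $\|w\|^2$, while the flux it retains is of order $\eps$. Correlations decaying as $t^{-\beta}$, with $\beta<1$, allow $\|w\|$ to be of order $\eps^\beta$, and the two fluxes become comparable at $\beta=1/2$. This makes quantitative the algebraic mechanism anticipated in Ref.~\cite{DGG}.

The results also bear on the objection of Rondoni and Cohen \cite{RoCo} that this entropy production depends on the coarse graining. For all fixed partitions satisfying (B), the hydrodynamic limit is the same, since the current does not involve the partition. Beyond (B), the dependence is real. The additional term in Eq.~(\ref{anomaly}) is a divergence, so it leaves the total production unchanged but assigns it to the wrong cells.

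Several questions remain. For a tracer in a hard-sphere fluid, or in a random Lorentz gas at fixed density, we have not verified the hypotheses, and the theorems are conditional there. For non-planar profiles we obtain Fick's law only under (C), which the Lorentz gas with infinite horizon does not satisfy. In random media our statements concern the ensemble of media, and a single fixed medium would require further estimates. Viscous and heat flows, in which the transported quantity acts back on the dynamics, are not covered.

\end{document}
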